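\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tup}[1]{\mathbf{#1}}

\title{Idempotent algebras embeddable in modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra is quasi-affine if it embeds in a module so that its operations become affine maps. Quasi-affine algebras are abelian in the sense of commutator theory, but the converse is false in general. We prove that the converse holds for all idempotent algebras, which settles an open problem. In particular, every abelian mode embeds in a module over a commutative ring. The proof resembles the zig-zag method of Margolis, Saliola and Steinberg for embeddability in hyperplane face monoids.
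\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{idempotent} if each of its basic operations satisfies the identity $f(x,\ldots,x)=x$. Bands, quandles and convex sets are all idempotent algebras. A large supply of examples comes from linear algebra: take a module $M$ over a ring $R$, choose some operations
\[r_1x_1+\cdots+r_nx_n\qquad\text{with}\qquad r_1+\cdots+r_n=1,\]
and pass to a subset closed under them. In this paper we determine which algebras arise in this way.

An algebra $A$ is \emph{quasi-affine} if it can be identified with a subset of a module so that each basic operation is the restriction of a map $r_1x_1+\cdots+r_nx_n+m$. Such an algebra satisfies the \emph{term condition}
\begin{equation}\tag{TC}
t(\tup a,\tup c)=t(\tup a,\tup d)\implies t(\tup b,\tup c)=t(\tup b,\tup d)
\end{equation}
for all terms $t$ and all tuples $\tup a,\tup b,\tup c,\tup d$ of the appropriate lengths. An algebra satisfying (TC) is called \emph{abelian}. This definition is the starting point of commutator theory, and much of the strength of that theory comes from theorems that recover a module from (TC).

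Some further hypothesis is needed in these theorems, because there are abelian algebras that are not quasi-affine~\cite{Quack}. Whether idempotence is enough has been an open problem; see~\cite{SS,Stan,JPSZ}. It has been open even for \emph{modes}, the idempotent algebras in which each basic operation is a homomorphism $A^n\to A$. We answer both questions, with no restriction on the signature or the cardinality.

\begin{Thm}\label{main}
An idempotent algebra is quasi-affine if and only if it is abelian. More precisely, an idempotent abelian algebra $A$ embeds in a module $M$ over a ring $R$ so that each basic operation has the form $\sum r_ix_i$ with $\sum r_i=1$. If $A$ is a mode, then $R$ can be taken commutative. If $A$ is finite, then $R$ and $M$ can be taken finite.
\end{Thm}

\begin{Rmk}
Our strategy resembles the description by Margolis, Saliola and Steinberg~\cite{MSS} of the semigroups embeddable in hyperplane face monoids. They push a pair of distinct elements through translations $x\mapsto cx$ that keep them distinct, until the question of separating them becomes a question about zig-zag paths in a poset. We push a pair $u\neq v$ through polynomials that keep them distinct, until a linear relation forcing $u=v$ becomes a zig-zag from $u$ to $v$ together with some closed zig-zags. The term condition then gives a contradiction. The main new ingredient is the identity in Lemma~\ref{exchange}, which supplies these polynomials.
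\end{Rmk}

\section{Historical background}\label{history}

The first representation theorems assume that the algebra lies in a well behaved variety. By work of Smith~\cite{Smith} and Gumm~\cite{Gumm}, an abelian algebra with a Mal'cev term is polynomially equivalent to a module. Herrmann~\cite{Herr} extended this to congruence modular varieties. Hobby and McKenzie~\cite{HM} obtained the same conclusion for finite algebras satisfying a nontrivial idempotent Mal'cev condition, that is, for finite algebras with a Taylor term.

Quackenbush~\cite{Quack} characterized the quasi-affine algebras by an infinite scheme of quasi-identities and showed that this scheme is stronger than (TC). Kearnes and Szendrei~\cite{KS} proved that every abelian algebra with a Taylor term is quasi-affine. In fact they showed that the symmetric and the linear commutator agree in the presence of such a term. Stronkowski and Stanovsk\'y~\cite{SS} showed that, for algebras without nullary operations, the constant $m$ can be dropped from the definition of a quasi-affine algebra.

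An idempotent algebra has no Taylor term if it maps onto a nontrivial algebra whose operations are projections. This is a common situation, and it has been treated only for special classes. Kearnes~\cite{K1,K2} proved that abelian algebras with a cancellative central binary polynomial are quasi-affine, as are simple idempotent abelian algebras. Cancellative modes embed in modules by a theorem of Romanowska and Smith; see~\cite{RS}. Stanovsk\'y~\cite{Stan} proved that abelian differential modes are quasi-affine. Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio~\cite{JPSZ} did the same for abelian quandles. To our knowledge, these are the closest results to Theorem~\ref{main}.

Our proof has two debts. The criterion in Proposition~\ref{module} is due to Quackenbush and underlies the linear commutator. Reading a linear relation as a graph, and treating it by nested terms and the term condition, goes back to~\cite{KS}. There the Taylor identities drive the argument. Here no identities are assumed beyond idempotence.

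\section{Rectangles and the module of an algebra}

All algebras are nonempty, and their operations have finite positive arity. Bold letters denote tuples, and $\bar c$ is the constant tuple $(c,\ldots,c)$. We write $\tup a[i\mapsto c]$ for the result of replacing the $i$th entry of $\tup a$ by $c$. It helps to read (TC) as follows: if a term takes the same value at two tuples, then it still does so after we make the same changes to both at places where they agree.

A \emph{rectangle} in $A$ is specified by a term $t$, two distinct places $i,j$, a tuple $\tup q$ and elements $a,b,c,d$. Putting $p(x,y)=t(\tup q[i\mapsto x,\ j\mapsto y])$, we picture it as the array
\[\begin{pmatrix} p(a,c)&p(a,d)\\ p(b,c)&p(b,d)\end{pmatrix}.\]
It has two \emph{pairs of opposite sides}: the two rows, read from left to right, and the two columns, read downwards.

Let $\ZZ A$ be the free abelian group with basis $\{[a]\mid a\in A\}$. The \emph{alternating sum} of the above rectangle is
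\[[p(a,c)]-[p(a,d)]-[p(b,c)]+[p(b,d)].\]
Let $N(A)$ be the subgroup generated by all alternating sums. Interchanging $a$ and $b$ changes the sign, so each element of $N(A)$ is a sum of alternating sums, possibly with repetitions. Let $I(A)$ be the subgroup of elements of $\ZZ A$ whose coefficients add up to zero. Fix $o\in A$ and put
\[M(A)=I(A)/N(A),\qquad \iota(a)=[a]-[o]+N(A).\]
The elements $\iota(a)$ generate $M(A)$. We include a proof of the following known criterion in order to have its supplements at hand.

\begin{Prop}\label{module}
An algebra $A$ is quasi-affine if and only if $[v]-[u]\notin N(A)$ whenever $u\neq v$. If this holds and $A$ is idempotent, then $A$ has an embedding with all the properties listed in Theorem~\ref{main}.
\end{Prop}

\begin{proof}
Suppose that $A$ is a subset of a module $M$ and its basic operations are affine. Then all its term operations are affine. Hence the additive map $\ZZ A\to M$ extending the inclusion kills $N(A)$, and the condition is necessary.

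Now let $A$ be arbitrary. Let $f$ be an $n$-ary basic operation and put $h(x)=f(\bar o[i\mapsto x])$. Applying $h$ to the entries of a rectangle gives a rectangle. Therefore $h$ induces an endomorphism $r_{f,i}$ of the group $M(A)$. For every $\tup a\in A^n$ we have
\[[f(\tup a)]-[f(\tup a[i\mapsto o])]\equiv [h(a_i)]-[h(o)]\pmod{N(A)}.\]
Indeed, replacing one entry $a_j$ with $j\neq i$ by $o$ changes the left-hand side by an alternating sum. The class of the right-hand side is $r_{f,i}\,\iota(a_i)$. Replacing the entries of $\tup a$ by $o$ one at a time, we obtain
\begin{equation}\label{affine}
\iota(f(\tup a))=\sum_{i=1}^n r_{f,i}\,\iota(a_i)+\iota(f(\bar o)).
\end{equation}
Let $R$ be the unital ring of endomorphisms generated by all the $r_{f,i}$. The condition in the statement says that $\iota$ is injective, and then \eqref{affine} shows that $A$ is quasi-affine.

Suppose in addition that $A$ is idempotent. Then $\iota(f(\bar o))=0$. Taking $\tup a=\bar a$ in \eqref{affine} shows that $\sum_i r_{f,i}$ fixes every $\iota(a)$, and so it equals $1$.

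If $A$ is a mode and $f,g$ are basic operations, then applying $g$ to the rows of a matrix and $f$ to the results is the same as applying $f$ to the columns and $g$ to the results. For the matrix with $a$ in position $(i,j)$ and $o$ elsewhere, this gives $r_{f,i}r_{g,j}\,\iota(a)=r_{g,j}r_{f,i}\,\iota(a)$. Thus $R$ is commutative.

If $A$ is finite, then $M(A)$ is a finitely generated abelian group. Hence there is an integer $k\geq 1$ such that $kM(A)$ contains none of the finitely many nonzero differences $\iota(v)-\iota(u)$. We may then use the finite module $M(A)/kM(A)$ and the image of $R$ in its endomorphism ring.
\end{proof}

\section{A zig-zag proof of embeddability in modules}\label{zigzag}

Maps $h_\sigma\colon A\to A$ form a family of \emph{twins} if there are a single term $s$ and tuples $\tup q_\sigma$ with $h_\sigma(x)=s(x,\tup q_\sigma)$. A map $h$ \emph{separates} $u$ and $v$ if $h(u)\neq h(v)$. In an abelian algebra the following statements are instances of (TC).
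\begin{itemize}
\item[(T1)] If one member of a family of twins separates $u$ and $v$, then all of them do.
\item[(T2)] Two twins that agree at one point are equal.
\end{itemize}

For an $n$-ary term $t$, a place $i$ and elements $c,d$, define the relation
\[D(t,i,c,d)=\bigl\{\bigl(t(\tup a[i\mapsto c]),\,t(\tup a[i\mapsto d])\bigr)\mid \tup a\in A^n\bigr\}.\]
In a module, all pairs in this relation have the same difference. We say that a pair of twins $(g_0,g_1)$ \emph{absorbs} a relation $D$ if $g_0(x)=g_1(y)$ for all $(x,y)\in D$. So one fixed change of parameters compensates for every step along $D$.

\begin{Lemma}\label{exchange}
Let $A$ be idempotent and abelian, let $t$ be an $n$-ary term, let $i\neq k$ be places and let $c,d\in A$. Put $e=t(\bar c[i\mapsto d])$. Then $D(t,i,c,d)$ is absorbed by the twins
\[g_0(x)=t(\bar c[i\mapsto d,\ k\mapsto x]),\qquad g_1(x)=t(\bar e[k\mapsto x]).\]
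\end{Lemma}

\begin{proof}
Let $T$ be the term in $n^2$ variables that applies $t$ to each row of an $n\times n$ matrix and then applies $t$ to the results. Let $P$ be the matrix with $d$ throughout row $i$ and $c$ elsewhere, and let $Q$ be its transpose. By idempotence,
\[T(P)=t(\bar c[i\mapsto d])=e=t(\bar e)=T(Q).\]
Let $\tup a\in A^n$. Since $k\neq i$, both $P$ and $Q$ have the entry $c$ in each position $(k,l)$ with $l\neq i$. Replace this entry by $a_l$ in both matrices, for every $l\neq i$. By (TC), the new matrices $P'$ and $Q'$ satisfy $T(P')=T(Q')$.

Row $k$ of $P'$ is $\tup a[i\mapsto c]$. Row $i$ of $P'$ evaluates to $d$ and its remaining rows evaluate to $c$. Row $k$ of $Q'$ is $\tup a[i\mapsto d]$, and all its other rows evaluate to $e$. Hence the equality $T(P')=T(Q')$ reads
\[g_0(t(\tup a[i\mapsto c]))=g_1(t(\tup a[i\mapsto d])).\qedhere\]
\end{proof}

We shall say that an algebra $A$ satisfies condition (AB) if the following holds. Given $u\neq v$ in $A$, a term $t$, distinct places $i,j$ and elements $a,b,c,d$, there is a pair of twins that separate $u$ and $v$ and absorb at least one of $D(t,i,a,b)$ and $D(t,j,c,d)$.

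\begin{Prop}\label{idemAB}
Every idempotent abelian algebra satisfies \textup{(AB)}.
\end{Prop}

\begin{proof}
We have $t(\bar u)=u\neq v=t(\bar v)$. Change the entries of $\bar u$ to $v$ one at a time. At some place $k$ the value of $t$ changes. By (T1), every map of the form $x\mapsto t(\tup q[k\mapsto x])$ separates $u$ and $v$. The place $k$ differs from at least one of $i$ and $j$, and Lemma~\ref{exchange} provides the required pair.
\end{proof}

Condition (AB) gives no control over which of the two relations is absorbed, but we shall not need any. We next apply it to several rectangles in turn, so that each rectangle gets its own independent binary parameter.

\begin{Prop}\label{cube}
Let $A$ be an abelian algebra satisfying \textup{(AB)}. Let $u\neq v$ and let $\rho_1,\ldots,\rho_m$ be rectangles. Then there is a family of twins $h_\sigma$, indexed by $\sigma\in\{0,1\}^m$, that separate $u$ and $v$ and have the following property. Each $\rho_l$ has a pair of opposite sides $(x_l,y_l)$, $(x'_l,y'_l)$ such that
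\begin{equation}\label{step}
h_\sigma(x_l)=h_\tau(y_l)\qquad\text{and}\qquad h_\sigma(x'_l)=h_\tau(y'_l)
\end{equation}
whenever $\sigma_l=0$ and $\tau=\sigma[l\mapsto 1]$.
\end{Prop}

\begin{proof}
We use induction on $m$. For $m=0$ take the identity map. Suppose that $h_\sigma(x)=s(x,\tup q_\sigma)$, with $\sigma\in\{0,1\}^{m-1}$, is such a family for $\rho_1,\ldots,\rho_{m-1}$. Let $\rho_m$ be specified by $t,i,j,\tup q,a,b,c,d$. Form the term
\[t'(\tup x,\tup z)=s(t(\tup x),\tup z),\]
where $\tup x$ and $\tup z$ are disjoint lists of variables. Fix an index $\sigma^*$ and apply (AB) to $t'$ and the distinct elements $h_{\sigma^*}(u)$, $h_{\sigma^*}(v)$. We get twins $(g_0,g_1)$ that separate these elements and absorb a relation $D$, which is either $D(t',i,a,b)$ or $D(t',j,c,d)$. In the first case let $(x_m,y_m)$, $(x'_m,y'_m)$ be the columns of $\rho_m$. In the second case let them be its rows.

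Define $h_{(\sigma,\varepsilon)}=g_\varepsilon\circ h_\sigma$ for $\varepsilon\in\{0,1\}$. If $g_\varepsilon(x)=s'(x,\tup p_\varepsilon)$, then
\[h_{(\sigma,\varepsilon)}(x)=s'(s(x,\tup q_\sigma),\tup p_\varepsilon),\]
so these maps are twins. The map $h_{(\sigma^*,0)}$ separates $u$ and $v$, and hence all of them do by (T1).

For $l<m$, the equalities \eqref{step} are obtained by applying $g_\varepsilon$ to the old ones. For $l=m$, note that for every $\sigma$ the pairs $(h_\sigma(x_m),h_\sigma(y_m))$ and $(h_\sigma(x'_m),h_\sigma(y'_m))$ lie in $D$, as one sees by taking $\tup z=\tup q_\sigma$. Since $(g_0,g_1)$ absorbs $D$, the equalities \eqref{step} hold for $l=m$ as well.
\end{proof}

\begin{Thm}\label{criterion}
An abelian algebra satisfying \textup{(AB)} is quasi-affine.
\end{Thm}

\begin{proof}
Suppose not. By Proposition~\ref{module} there are $u\neq v$ and rectangles $\rho_1,\ldots,\rho_m$ whose alternating sums add up to $[v]-[u]$. Choose twins $h_\sigma$ and pairs of opposite sides as in Proposition~\ref{cube}. Whether the chosen sides of $\rho_l$ are its rows or its columns, its alternating sum is
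\[\pm\bigl(([y_l]-[x_l])-([y'_l]-[x'_l])\bigr).\]
The two sides play the same role in \eqref{step}, so we may name them to make the sign positive. Then
\begin{equation}\label{flow}
[v]-[u]=\sum_{l=1}^m\bigl(([y_l]-[x_l])+([x'_l]-[y'_l])\bigr).
\end{equation}

Form a directed multigraph on $A$, with loops allowed, that has for each $l$ a \emph{forward} arc $x_l\to y_l$ and a \emph{backward} arc $y'_l\to x'_l$. Both arcs are given the label $l$. By \eqref{flow}, adding one arc $v\to u$ makes the in-degree of each vertex equal to its out-degree. The arcs of the enlarged graph can therefore be partitioned into closed directed trails. Removing the extra arc, we partition the original $2m$ arcs into some closed trails and one trail from $u$ to $v$. List the arcs by running through the closed trails one after another, and then through the trail from $u$ to $v$.

We go through this list while keeping a \emph{state} $\sigma\in\{0,1\}^m$. The initial state $\sigma^0$ has $\sigma^0_l=0$ if the forward arc labelled $l$ is listed before the backward one, and $\sigma^0_l=1$ otherwise. On crossing an arc labelled $l$ we switch the $l$th coordinate of the state. With this choice of $\sigma^0$, every forward arc switches its coordinate from $0$ to $1$, and every backward arc switches it from $1$ to $0$. It follows from \eqref{step} that
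\[h_{\text{current state}}(\text{current vertex})\]
is constant along each trail.

If a closed trail based at $w$ starts in state $\sigma$ and ends in state $\tau$, then $h_\sigma(w)=h_\tau(w)$. Hence $h_\sigma=h_\tau$ by (T2). Consequently the state $\sigma^1$ reached after all the closed trails satisfies $h_{\sigma^1}=h_{\sigma^0}$. At the end of the last trail each coordinate has been switched twice, so the state is $\sigma^0$ again. Thus
\[h_{\sigma^0}(u)=h_{\sigma^1}(u)=h_{\sigma^0}(v).\]
This is impossible, because $h_{\sigma^0}$ separates $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The term operations of a quasi-affine algebra are affine, so they satisfy (TC). Conversely, an idempotent abelian algebra is quasi-affine by Proposition~\ref{idemAB} and Theorem~\ref{criterion}. The remaining assertions follow from Proposition~\ref{module}.
\end{proof}

Theorem~\ref{main} shows that the largest abelian quotient of an idempotent algebra can be computed by linear algebra.

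\begin{Cor}
Let $A$ be an idempotent algebra. The least congruence of $A$ with abelian quotient consists of the pairs $(u,v)$ with $[v]-[u]\in N(A)$.
\end{Cor}

\begin{proof}
This relation is the kernel of $\iota$. By \eqref{affine} it is a congruence whose quotient is quasi-affine, and hence abelian. If $A/\theta$ is abelian, then it is quasi-affine by Theorem~\ref{main}. The quotient map carries $N(A)$ into $N(A/\theta)$, so the kernel of $\iota$ is contained in $\theta$ by Proposition~\ref{module}.
\end{proof}

There are also consequences for algebras that are not idempotent.

\begin{Cor}\label{group}
Let $A$ be an abelian algebra whose unary term operations form a group of permutations. Then $A$ is quasi-affine.
\end{Cor}

\begin{proof}
Let $A^0$ be the set $A$ equipped with all its idempotent term operations. This algebra is quasi-affine by Theorem~\ref{main}. For a term $t$ of $A$, put $\delta(x)=t(x,\ldots,x)$ and $t^0(y_1,\ldots,y_n)=t(\delta^{-1}(y_1),\ldots,\delta^{-1}(y_n))$. Then $t^0$ is an idempotent term operation and $t(x_1,\ldots,x_n)=t^0(\delta(x_1),\ldots,\delta(x_n))$. Hence $N(A)\subseteq N(A^0)$, and Proposition~\ref{module} applies.
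\end{proof}

A congruence $\alpha$ is \emph{abelian} if (TC) holds whenever $\tup a,\tup b$ are $\alpha$-related entry by entry, and likewise $\tup c,\tup d$.

\begin{Cor}\label{block}
Let $C$ be a block of an abelian congruence of an arbitrary algebra. Then $C$ embeds in a module so that every polynomial operation that is idempotent on $C$ becomes an affine map.
\end{Cor}

\begin{proof}
These polynomial operations preserve $C$, and their restrictions make $C$ an idempotent abelian algebra.
\end{proof}

\section{On the limits of the embedding theorem}

In this section we show that the hypotheses of Theorem~\ref{main} cannot be relaxed in several natural ways. The examples are modelled on the critical semigroups of~\cite{MSS}, which come from an embeddable semigroup by a small identification, and can also be viewed as embeddable semigroups with one element doubled.

We first double an element. Part~(1) below is a small instance of the phenomenon found by Quackenbush~\cite{Quack}, and we use it to obtain the other two parts.

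\begin{Prop}\label{examples}
\leavevmode
\begin{enumerate}
\item There is a four-element abelian algebra that is not quasi-affine.
\item There is a finite abelian algebra that is not quasi-affine and has only one idempotent binary operation and two unary operations.
\item There is a five-element idempotent algebra with an abelian congruence that has a block on which the induced polynomial operations do not form a quasi-affine algebra.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $B=\{0,0',1,2\}$ and let $\pi\colon B\to\ZZ/3\ZZ$ identify $0'$ with $0$. Let $\eta,\eta'$ be the two sections of $\pi$, with $\eta(0)=0$ and $\eta'(0)=0'$. Define
\[x\circ y=\eta(\pi(x)+\pi(y)),\qquad x\circ' y=\eta'(\pi(x)+\pi(y)).\]
Each term operation is a projection, or is obtained by applying one of the injections $\eta,\eta'$ to a linear form in the $\pi(x_i)$. So $B$ is abelian. However, $[0]-2[1]+[2]$ and $[0']-2[1]+[2]$ are both alternating sums, whence $[0']-[0]\in N(B)$.

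(2) Equip $B^2$ with the operation $(x_1,x_2)*(y_1,y_2)=(x_1,y_2)$ and with
\[\varphi(x_1,x_2)=(x_1\circ x_2,\,x_1\circ x_2),\qquad \varphi'(x_1,x_2)=(x_1\circ' x_2,\,x_1\circ' x_2).\]
Each coordinate of a term operation is a term operation of $B$ in the coordinates of the arguments. Hence (TC) holds. On the diagonal of $B^2$, the terms $\varphi(x*y)$ and $\varphi'(x*y)$ induce $\circ$ and $\circ'$. So the algebra is not quasi-affine.

(3) On $B\cup\{\infty\}$ let $f(x,y,z)=x\circ y$ if $x,y\in B$ and $z=\infty$, and let $f(x,y,z)=x$ otherwise. Define $f'$ from $\circ'$ in the same way. Both operations are idempotent. They act as the first projection on the blocks $B$ and $\{\infty\}$, so this partition is a congruence. If each variable is confined to one block, then a term operation is either constantly $\infty$ or a term operation of $B$. Hence the congruence is abelian. The polynomials $f(x,y,\infty)$ and $f'(x,y,\infty)$ induce $\circ$ and $\circ'$ on the block $B$.
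\end{proof}

Part~(3) shows that Corollary~\ref{block} does not extend to all polynomials, even when the ambient algebra is idempotent.

Our proof of Theorem~\ref{main} uses (TC) for terms of unbounded arity. This is unavoidable, as one sees by making an identification that closes up a long zig-zag. The examples are differential groupoids, whose abelian members are studied in~\cite{Stan}. We include the short argument for completeness and claim no priority for it.

\begin{Prop}
For each even $n\geq 4$ there is a finite idempotent groupoid $B_n$ that is not abelian, although its subgroupoids generated by fewer than $n$ elements are quasi-affine. Hence no set of quasi-identities in finitely many variables defines the idempotent quasi-affine groupoids.
\end{Prop}

\begin{proof}
Let $V=\mathbb F_2^n$ have basis $e_1,\ldots,e_n$, and put $w=e_1+\cdots+e_n$. Let $A_n=\{1,\ldots,n\}\times V$ with the product
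\[(i,g)(j,h)=(i,\,g+e_i+e_j).\]
The map $(i,g)\mapsto(e_i,g)$ embeds $A_n$ in $V\oplus V$ with the operation $x+r(y-x)$, where $r(a,b)=(0,a)$. So $A_n$ is idempotent and quasi-affine. Identifying $(1,g)$ with $(1,g+w)$ for all $g$ is a congruence. Let $B_n$ be the quotient.

Let $t(x,y_2,\ldots,y_n)=(\cdots((xy_2)y_3)\cdots)y_n$, and put $c_j=(j,0)$ and $d_j=(1,0)$ for $2\leq j\leq n$. Since $n$ is even, the second coordinates of $t(x,\tup c)$ and $t(x,\tup d)$ differ by $w$ for every $x\in A_n$. In $B_n$ these two values are equal for $x=(1,0)$ and distinct for $x=(2,0)$. Thus $B_n$ is not abelian.

A subgroupoid generated by fewer than $n$ elements lies, for some $k$, in the subgroupoid $C_k$ of elements with first coordinate different from $k$. Consider the pairs $(i,g)\in A_n$ such that $i\neq k$, and such that $g_k=0$ if $i=1$. They form a subgroupoid of $A_n$ that maps isomorphically onto $C_k$. Hence $C_k$ is quasi-affine. It follows that $B_n$ satisfies every quasi-identity in fewer than $n$ variables that holds in all idempotent quasi-affine groupoids.
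\end{proof}

\section{Open problems}

Corollary~\ref{group} applies to every finite abelian algebra whose unary term operations are surjective. In the examples of Proposition~\ref{examples}(1) and~(2), some basic operation fails to be surjective. This leaves an intermediate case.

\begin{Problem}
Is a finite abelian algebra quasi-affine whenever all its basic operations are surjective?
\end{Problem}

The term condition has higher-dimensional versions, which define the supernilpotent algebras. These need not be nilpotent~\cite{MM}, but they are nilpotent in the presence of a Taylor term~\cite{Moor}. Since idempotence takes the place of a Taylor term in Theorem~\ref{main}, one may ask whether it does so here as well.

\begin{Problem}
Is every supernilpotent idempotent algebra nilpotent?
\end{Problem}

\end{document}
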